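\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Crystallization on the hypersphere:\\ number of defects imposed by the boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a rigidity estimate and a folding construction, we bound the smallest
possible number of non-crystalline particles in a sample of $N$ particles. A
particle counts as crystalline when its neighbor shell matches that of a given
lattice, fcc or bcc, within a small tolerance $\eta$. With cubic periodic
boundary conditions this number is zero for every large $N$.\\
On the hypersphere we prove that it is at least of order
$N^{2/3-C/\ln(1/\eta)}$, whatever the potential, the temperature or the
quenching rate. We also prove that it is at most of order $N^{2/3-c\eta^2}$.
The hypersphere therefore obstructs crystalline order at all large sizes, but
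the obstruction does not obey the surface law $N^{2/3}$ of an ordinary
polycrystal.
\end{abstract}

\maketitle

How close to a perfect crystal can a simulated sample come? This depends on the
space in which the particles move. The usual choice is the periodic cube $C_3$.
An isotropic alternative is the surface $S_3$ of a four dimensional ball
\cite{hyper}. Jund and Jullien \cite{jj} quenched samples of 512, 1000 and 5000
soft spheres in both spaces. At a rate for which 1000 particles form almost
perfect crystals in $C_3$, they found no crystallization in $S_3$, while the
two spaces gave similar results for 5000 particles. They concluded that the
hypersphere hinders crystallization and has the larger finite size effects.
Other simulations in $S_3$ have concentrated on the icosahedral order of small
systems \cite{ico}. For large systems one expects a surface law: on the
ordinary sphere, elasticity theory predicts lines of dislocations whose number
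grows like the radius \cite{scars}, and the rigorous theories of polycrystals
in flat space also give costs of surface order \cite{poly}. In $S_3$ this would
mean about $N^{2/3}$ defects. These arguments concern states of low energy.
They do not apply to an arbitrary snapshot, in which every neighbor shell may
be slightly distorted.\\
In this letter we treat arbitrary configurations. We show that $C_3$ imposes no
defect at all on a large sample, and that $S_3$ imposes a number of defects
which grows like a power of $N$. The exponent tends to $2/3$ when the test of
crystallinity becomes strict. At any fixed tolerance, however, it is smaller
than $2/3$, because a grain boundary can be traded for a fractal array of
disclinations. The statement on $C_3$ follows quickly from a known theorem of
number theory. To our knowledge both statements on $S_3$ are new.\\

Let $\Lambda$ be either the fcc or the bcc lattice, with nearest neighbor
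distance 1 and density $\rho$, and let $\Gamma$ be its group of 24 rotations.
The shell $\Lambda_1=\{\lambda\in\Lambda:0<|\lambda|<1.3\}$ has 12 vectors for
fcc and 14 for bcc. We place $N$ particles at density $\rho$, so that
$N=\rho L^3$ in a cube of edge $L$ and $N=2\pi^2\rho R^3$ on a hypersphere of
radius $R$. In place of the Vorono\"\i\ statistics of Ref.~\cite{jj} we use a
template test, similar to that of Ref.~\cite{ptm}. Write $y_i(x)$ for the
geodesic normal coordinates of a point $x$ about the position $x_i$ of particle
$i$. This particle is {\em crystalline} if the other particles within distance
1.3 can be labeled one to one by the whole of $\Lambda_1$ in such a way that,
for some rotation $O_i$,
\begin{equation}
|y_i(x_j)-O_i\lambda_j|\le\eta\quad\hbox{for each of these particles }j.
\end{equation}
Otherwise it is a {\em defect}. We call $D$ the number of defects. Below, $c$
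and $C$ are positive absolute constants, $c_\eta$ and $C_\eta$ depend only on
$\eta$, and $X\lesssim Y$ means $X\le CY$.

\medskip\noindent{\bf Theorem.} {\em There is $\eta_0>0$ such that the
following holds for $0<\eta\le\eta_0$ and every $N\ge N_0(\eta)$.\\
(a) In $C_3$ some configuration has $D=0$.\\
(b) In $S_3$ every configuration has $D\ge c_\eta N^{2/3-C/\ln(1/\eta)}$.\\
(c) In $S_3$ some configuration has $D\le C_\eta N^{2/3-c\eta^2}$.}

\medskip
The proof uses four published results.

(i) {\em Equidistribution} \cite{hecke}. The sublattices of index $N$ of a
fixed three dimensional lattice, rescaled to unit cell volume, become
equidistributed among all lattices of unit cell volume as $N\to\infty$.

(ii) {\em Rigidity}, in the form due to Conti and Garroni \cite{cg}, which
extends Refs.~\cite{fjm}. If $\beta$ is a field of $3\times3$ matrices on a
fixed cube or ball $Q$, whose row-wise curl is a finite measure, there is a
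rotation $O$ with
\begin{equation}
\|\beta-O\|_{L^{3/2}(Q)}\lesssim
\|{\rm dist}(\beta,SO(3))\|_{L^{3/2}(Q)}+|{\rm curl}\,\beta|(Q).
\label{rig}
\end{equation}

(iii) {\em John's theorem} \cite{john}. For small $s$, a map from a Euclidean
ball of radius $r$ to $\mathbb R^3$ which is locally $(1+s)$-bi-Lipschitz is
$(1+s)$-bi-Lipschitz on the concentric ball of radius $r/2$. There it differs
from an isometry by at most $Csr$.

(iv) {\em Zalgaller's theorem} \cite{zal}. A compact three dimensional space
glued from Euclidean tetrahedra has a continuous map to $\mathbb R^3$ which is
an isometry on each tetrahedron of some finite subdivision.\\

We begin with the cube. Fix any rotation $O$. By (i), for large $N$ the lattice
$\Lambda$ has a sublattice of index $N$ of the form $T(L\mathbb Z^3)$, with a
matrix $T$ as close to $O$ as we wish. The set $T^{-1}\Lambda$ has the periods
of the box and contains exactly $N$ points per box. All of them are
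crystalline, which proves (a). Thus a large sample needs neither a special
value of $N$ nor an alignment with the box. This agrees with the absence of a
visible correlation between crystal axes and box axes in Ref.~\cite{jj}.\\

We next prove (b). The difficulty is that the crystal axes are defined only up
to $\Gamma$. They may be permuted along a closed path, as happens around a
disclination, and then Eq.~(\ref{rig}) cannot be used. We shall remove this
ambiguity scale by scale, by adding cuts of controlled area. Area means two
dimensional Hausdorff measure.

A {\em field of axes with cut set $\Sigma$}, where $\Sigma\subset S_3$ is
closed, assigns to each $x\notin\Sigma$ a class $\Gamma\beta(x)$ of linear maps
from the tangent space to $\mathbb R^3$. We require that $\beta(x)$ be within
$C\eta$ of an orientation preserving isometry, and that near each point the
class be represented by the differential of a smooth map. A {\em branch} on an
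open set $U$ is a continuous choice of representative on $U\setminus\Sigma$.
The field is {\em resolved at scale $h$} if it has a branch on every ball of
radius $h$. A branch is bounded and is curl free outside $\Sigma$. Hence
\begin{equation}
|{\rm curl}\,\beta|(U)\lesssim{\rm area}(\Sigma\cap U),
\label{curl}
\end{equation}
as one sees by covering $\Sigma$ with small balls of radii $r_k$ and using a
cutoff function whose gradient has integral $\lesssim\sum r_k^2$.

\medskip\noindent{\bf Lemma 1.} {\em A configuration with $D\le cN$ gives a
field of axes resolved at scale 1, with ${\rm area}(\Sigma)\le C_\eta D$.}

\medskip\noindent{\em Proof.} For large $R$, curvature changes bounded
distances by less than $\eta$. Let $i$ and $j$ be crystalline, with $j$ labeled
by a unit vector $\mu$ in the shell of $i$. Each $\lambda\in\Lambda_1\cup\{0\}$
with $\lambda-\mu\in\Lambda_1$ labels a particle which belongs to the shell of
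$j$. For both lattices these vectors $\lambda-\mu$ include a basis of
$\Lambda$. After parallel transport, $O_j^{-1}O_i$ therefore sends this basis
within $C\eta$ of vectors of $\Lambda_1$. Only finitely many linear maps send
the basis into $\Lambda_1$, and those which are rotations belong to $\Gamma$.
So for small $\eta$ we have $|O_jg-O_i|\lesssim\eta$ for a unique $g\in\Gamma$.

Call $i$ {\em deep} if all particles within distance 10 of $x_i$ are
crystalline. Repeating the last step along lattice paths, we find for each
$\lambda\in\Lambda$ with $|\lambda|\le6$ a particle $j$ with
$|y_i(x_j)-O_i\lambda|\lesssim\eta$. We give it the label $\lambda_j=\lambda$
and replace $O_j$ by the element of $O_j\Gamma$ close to $O_i$. There is no
other particle within distance 5 of $x_i$, because every point of space is
within $0.71$ of $\Lambda$ and a crystalline particle has no neighbor closer
than $1-\eta$.

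Take a smooth function $k\ge0$ equal to 1 on $[0,0.8]$ and to 0 beyond 1, and
put $k_j(x)=k({\rm dist}(x,x_j))$. Within distance 3 of $x_i$ define
\begin{equation}
f_i(x)=\frac{\sum_j k_j(x)\,[\lambda_j+O_j^{-1}y_j(x)]}{\sum_j k_j(x)}.
\end{equation}
Each bracket agrees with $O_i^{-1}y_i(x)$ within $C\eta$, together with its
first derivatives, and so does $f_i$. Passing to another deep particle changes
all the brackets near $x$ by one and the same symmetry of $\Lambda$. The class
$\Gamma\,df_i$ is thus well defined on the union $\Omega$ of the open unit
balls about the deep particles.

A point of $\partial\Omega$ lies on the unit sphere about a deep particle, and
within $0.8$ of a particle which is not deep. The deep particle is then within
12 of a defect. Each defect is that close to a bounded number of crystalline
particles, so ${\rm area}(\partial\Omega)\lesssim D$. For the same reason at
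least $N-CD$ particles are deep, and ${\rm vol}(\Omega)\ge cR^3$. The
isoperimetric inequality now gives ${\rm vol}(S_3\setminus\Omega)\lesssim RD$.

Divide $S_3$ into cells of diameter at most $\sqrt\eta R$, with walls of total
area at most $C_\eta R^2$. By averaging over rotations of this division, we can
arrange that the area of the walls outside $\Omega$ is at most $C_\eta D$. Let
$\Sigma$ consist of these parts of the walls and of $\partial\Omega$. Outside
$\Omega$, take for $\beta$ the differential of normal coordinates in each cell.
A unit ball which meets $\Omega$ lies in the domain of a single $f_i$, so the
field is resolved at scale 1. $\square$

\medskip
The next lemma is the main step. It increases the scale by a factor of order
$1/\eta$ and multiplies the area only by an absolute constant.

\medskip\noindent{\bf Lemma 2.} {\em Let a field of axes be resolved at scale
$h$. Let $M\ge24$ be an integer, put $\varepsilon=\eta+(Mh/R)^2$, and suppose
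that $M\varepsilon\le c$. Then $\Sigma$ can be enlarged to a closed set of area
at most $C\,{\rm area}(\Sigma)$ for which the field is resolved at scale
$Mh/12$.}

\medskip\noindent{\em Proof.} Choose a maximal set of points at mutual
distances at least $Mh/12$. In normal coordinates about each of them take the
centered cube of side $Mh/3$, which we call a block. Every ball of radius
$Mh/12$ lies in a block, and the doubled blocks have bounded overlap. It is
therefore enough to find a branch on one block, using new cuts whose area is at
most $C$ times that of $\Sigma$ in the doubled block.

Take $h/3$ as the unit of length and divide the block into $M^3$ unit cubes
$Q_a$. On the tripled cube $3Q_a$ there is a branch $\beta_a$, which in our
coordinates is within $C\varepsilon$ of $SO(3)$. Put
$p_a={\rm area}(\Sigma\cap3Q_a)$ and $P=\sum p_a$. We need cuts of area
$\lesssim P$. Equations (\ref{rig}) and (\ref{curl}) give rotations $O_a$ with
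\begin{equation}
\int_{3Q_a}|\beta_a-O_a|\lesssim\varepsilon+p_a.
\label{local}
\end{equation}
Measure distances in $SO(3)$ by the rotation angle, and let $\delta_{ab}$ be
the distance between the classes $\Gamma O_a$ and $\Gamma O_b$. If $Q_a$ and
$Q_b$ share a face, $\beta_a$ and $\beta_b$ represent the same class on $Q_a$.
Therefore
\begin{equation}
\delta_{ab}\lesssim\varepsilon+p_a+p_b.
\label{adj}
\end{equation}

Join any two cubes by the path that moves along the three axes in turn. It has
at most $3M$ steps, so the terms $\varepsilon$ in Eq.~(\ref{adj}) contribute
less than $0.05$ along it. Each cube lies on at most $3M^4$ of these paths.
The number of pairs with $\delta_{ab}>0.1$ is thus $\lesssim M^4P$. It follows
that for some cube $Q_o$ the number of {\em outliers}, that is of cubes with
$\delta_{ao}>0.1$, is $\lesssim MP$.

We now select representatives by an averaging argument of the kind used by
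D\'avila and Ignat \cite{di}. Draw $O_*$ uniformly within distance $0.1$ of
$O_o$. Multiply each pair $(\beta_a,O_a)$ by the element of $\Gamma$ which
brings $O_a$ closest to $O_*$. Call the face between $Q_a$ and $Q_b$
{\em split} if the new $O_a$ and $O_b$ are more than $\delta_{ab}$ apart. This
requires $O_aO_*^{-1}$ to be within $\delta_{ab}$ of a wall of the
Vorono\"\i\ tessellation of $SO(3)$ generated by $\Gamma$, an event of
probability $\lesssim\delta_{ab}$. It cannot happen unless one of the two cubes
is an outlier. Indeed the new $O_a$ and $O_b$ are otherwise within $0.4$ of
each other, while distinct elements of a class are at least $\pi/2$ apart. By
Eq.~(\ref{adj}) the expected number of split faces is
\[
\lesssim\varepsilon MP+P\lesssim P.
\]
Fix an $O_*$ for which this bound holds. Cut along all split faces, and along
all faces with $p_a+p_b>c_1$, where $c_1$ is a small constant. The area used is
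$\lesssim P$.

Consider one of the remaining faces, and let $E$ be the part of
$Q_a\setminus\Sigma$ where $\beta_a\ne\beta_b$. On $E$ the two branches differ
by at least 1. By Eqs.~(\ref{local}) and (\ref{adj}), the volume of $E$ is at
most $C(\varepsilon+c_1)\le1/2$. Two branches differ by a locally constant
element of $\Gamma$, so the boundary of $E$ inside $Q_a$ lies in $\Sigma$. The
relative isoperimetric inequality and the trace inequality in the cube then
show that $\beta_a\ne\beta_b$ only on a part of the face of area
$\lesssim p_a$. We cut along these parts and along the edges of the cubes.
Together with $\Sigma$ the cuts form a closed set, outside which the field equal
to $\beta_a$ on each $Q_a$ is continuous. $\square$

\medskip
Starting from Lemma 1, we apply Lemma 2 with $M=\lfloor c/(2\eta)\rfloor$ as
long as $Mh\le\sqrt\eta R$. This takes at most $C\ln R/\ln(1/\eta)$ steps. We
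then apply it $O(\ln(1/\eta))$ times with $M=24$. The field is now resolved at
scale $\alpha R$, where $\alpha$ is a small absolute constant chosen below, and
\begin{equation}
{\rm area}(\Sigma)\le C_\eta R^{C/\ln(1/\eta)}D.
\label{growth}
\end{equation}

At this scale the curvature can be detected. Take a branch $\beta$ on a ball of
radius $\alpha R$, rescale normal coordinates to the unit ball, and put
$p={\rm area}(\Sigma)/(\alpha R)^2$. The expansion of the metric gives
\begin{equation}
\beta^T\beta=I+H+O(\alpha^4+\eta),\qquad
H_{ij}=-\frac{\alpha^2}{3}\left(|x|^2\delta_{ij}-x_ix_j\right).
\label{metric}
\end{equation}
By Eq.~(\ref{rig}), $\beta=O(I+W)$ with
$\|W\|_{L^{3/2}}\lesssim\alpha^2+\eta+p$. Since $W$ is bounded,
$\int|W|^2\lesssim(\alpha^2+\eta+p)^{3/2}$. Fix a smooth function $\chi$ with
compact support in the ball and integral 1, and integrate Eq.~(\ref{metric})
against $\partial_i\partial_j\chi-\delta_{ij}\Delta\chi$. The term $H$ gives
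$\partial_i\partial_jH_{ij}-\Delta H_{ii}=6\alpha^2$. The term linear in $W$
gives $-2\int\partial_i\chi\,(\partial_jW_{ji}-\partial_iW_{jj})$, which
involves only the curl and is $\lesssim p$. Hence
\[
\alpha^2\lesssim p+\eta+\alpha^4+(\alpha^2+\eta+p)^{3/2}.
\]
Choosing first $\alpha$ and then $\eta_0$ small, we obtain $p\ge c$, that is
\begin{equation}
{\rm area}(\Sigma)\ge cR^2.
\label{surf}
\end{equation}
Equations (\ref{growth}) and (\ref{surf}) prove (b), the case $D>cN$ being
trivial.

If the axes can be labeled consistently throughout $\Omega$, Lemma 2 is not
needed, and Eq.~(\ref{surf}) gives the surface law $D\ge c_\eta N^{2/3}$. A
configuration which does better must contain disclinations.\\

We now construct such a configuration and prove (c). The particles will be the
points that a suitable map $\phi:S_3\to\mathbb R^3$ sends into $\Lambda$. Put
$s=c\eta$ with $c$ small. By radial projection, $S_3$ is $(1+s)$-bi-Lipschitz
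to the boundary of a convex polytope whose shape depends only on $\eta$. We
identify the two spaces and start from the map $\phi$ given by (iv), scaled
with $R$. Across each triangular face $F$ of the subdivision, $\phi$ is either
an isometry or a {\em fold}. By this we mean that, in Cartesian coordinates in
which $F$ lies in the plane $x_3=0$,
\begin{equation}
\phi(x)=J(x_1,x_2,|x_3|)
\label{fold}
\end{equation}
for some isometry $J$. A fold is a symmetric grain boundary, and it is no
defect at all if its image is a mirror plane of $\Lambda$. We shall wrinkle the
folds until almost all of their area is of this kind.

Let ${\bf n}$ be the image under $J$ of the direction $x_3$, written in the
cubic axes of $\Lambda$. The fold has {\em type} $j\in\{0,1,2\}$ if ${\bf n}$
has $j+1$ nonzero components. After a rotation of $\phi$, all the initial folds
have type 2. The {\em lens} of a convex polygon $F$ is the set of points above
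or below $F$ with $|x_3|<\kappa\,{\rm dist}((x_1,x_2),\partial F)$. We fix
$\kappa=\kappa(\eta)\le1/2$ so that the lenses of the initial faces are
disjoint and lie in the adjacent tetrahedra. The {\em cost} of a set is the
volume of its neighborhood of radius 1. Finally we define
\[
q=4^{-\gamma}=1-s^2/4,\qquad \gamma_j=3^{-j}\gamma/2.
\]

\medskip\noindent{\bf Lemma 3.} {\em Let $\phi$ be a fold of type at most $j$
along a convex polygon $F$ of area $A$ and perimeter $A/r$, with $r\ge1/4$. One
can change $\phi$ inside the lens of $F$, and find a closed set
$Z\supset\partial F$ of cost at most $C_\eta Ar^{-\gamma_j}$, with the following
properties. There are finitely many convex polygons, called facets, with edges
in $Z$ and with disjoint lenses, in each of which $\phi$ is a fold of type 0.
Outside $Z$ and the facets, $\phi$ is locally $(1+Cs)$-bi-Lipschitz. If the
original fold is not of type 0, each facet has area at most $r$.}

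\medskip\noindent{\em Proof.} We use induction on $j$. For type 0, take $F$ as
the only facet and $Z=\partial F$. For the other types we may assume that $r$
exceeds a constant depending on $\eta$, since otherwise $Z=F$ will do.

The basic move is two dimensional. It produces a Koch curve together with a
bi-Lipschitz reflection across it, in the spirit of Ref.~\cite{ahl}. Consider
the fold $(x,y)\mapsto(x,|y|)$ on the square $|x-2|+|y|\le2$. For an angle
$0\le t\le s$, replace the horizontal diagonal by the broken line through
\[
v_0=(0,0),\quad v_1=(1,0),\quad v_2=(2,\tan t),\quad v_3=(3,0),\quad v_4=(4,0).
\]
The four squares with diagonals $v_{k-1}v_k$ lie in the large square and have
disjoint interiors. Call $u_k$ their lower corners, and put $u=(2,-2)$. The new
map is the identity above the broken line. On the lower half of each small
square it is the reflection in the diagonal of that square. What is left
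consists of the six triangles $u_kv_ku_{k+1}$ and $u_ku_{k+1}u$, for $k=1,2,3$.
We send $u$ to $(2,2)$ and interpolate affinely on these triangles.

At $t=0$ the triangles are nondegenerate and we recover the old map. On each
triangle the gradient is therefore within $Cs$ of the old reflection. The new
map is continuous, is unchanged on the boundary of the large square, and is an
exact fold on each small square. We can thus repeat the move in the small
squares. The strained triangles are never touched again, so the strain does not
accumulate. Away from the broken line the map stays locally one to one, because
the pieces around a vertex have the same orientation and their angles change by
a factor $1+O(s)$.

To apply this move to $F$, choose an arc of great circle which contains
${\bf n}$ in its interior, has length at most $\pi/2$, and ends at two
directions of lower type. For type 2, intersect any great circle through
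${\bf n}$ with the octant containing ${\bf n}$. For type 1, take the quarter
circle between two cubic axes. The axis of the circle corresponds to a
direction ${\bf e}$ in the plane of $F$.

Put $w=r^{1/3}$, and tile this plane with rectangles of sides $w$ and $w^2$,
the long side being parallel to ${\bf e}$. Keep those in $F$ at distance at
least $w/\kappa$ from $\partial F$. Around each of them take the prism of
length $w^2$ whose cross section is the square with the short side as a
diagonal. These prisms lie in the lens and do not overlap. We put the rest of
$F$ and the two ends of each prism into $Z$. The cost is
$\lesssim(A/r)w^2+(A/w^3)w^2\lesssim A/w$.

In each prism we iterate the basic move in the cross section, leaving the
coordinate along ${\bf e}$ unchanged. The normal of each segment is a point of
our arc. Let $\omega$ be its angle from the midpoint of the arc, so that
$|\omega|\le\pi/4$. A segment is {\em stopped} if $\omega$ is an end of the
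arc, and {\em active} otherwise. We apply the move to active segments only,
taking for $t$ the smaller of $s$ and the distance from $\omega$ to the nearest
end. A segment of length $\ell$ is replaced by two of length $\ell/4$ and angle
$\omega$, and two of length $\ell/(4\cos t)$ and angles $\omega\pm t$.

The total length grows, but the active length decays. To see this, give a
segment the weight $\ell\cos(3\omega/2)$, which lies between $0.38\,\ell$ and
$\ell$. One move multiplies the weight by
\begin{equation}
\frac12+\frac{\cos(3t/2)}{2\cos t}=1-\frac{5t^2}{16}+O(t^4).
\end{equation}
For $t=s$ this is at most $q$. For $t<s$ it is at most 1, and one of the new
segments is stopped, which removes at least $9\%$ of the old weight. In both
cases the active weight is multiplied by at most $q$. The segments created in
generation $k$ therefore have total length $\lesssim wq^k$, and each has length
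at least $4^{-k}w$.

We stop after $\lfloor\log_4w\rfloor$ generations, when all lengths are still
at least 1. The strips swept along ${\bf e}$ by the remaining active segments
go into $Z$, at a total cost $\lesssim Aw^{-\gamma}$. A stopped segment of
length $\ell$ sweeps a rectangle whose ratio of area to perimeter lies between
$\ell/4$ and $\ell/2$. The lens of this rectangle lies in the prism over the
small square of the segment, where $\phi$ is an exact fold of type at most
$j-1$. By the induction hypothesis, the cost of all such rectangles in one
prism is at most
\[
C_\eta w^2\sum_k wq^k\,(4^{-k}w)^{-\gamma_{j-1}}\le C_\eta w^{3-\gamma_{j-1}},
\]
where the series converges because $\gamma_{j-1}\le\gamma/2$. There are at most
$A/w^3$ prisms. The total cost is thus at most
$C_\eta Aw^{-\gamma_{j-1}}=C_\eta Ar^{-\gamma_j}$, and no facet has area above
$w^3=r$. $\square$

\medskip
We apply Lemma 3 to all the initial folds, for which $A\lesssim R^2$ and
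$c_\eta R\le r\lesssim R$, and we add the edges of the subdivision to $Z$. The
cost of $Z$ is then at most
\begin{equation}
K=C_\eta R^{2-\gamma_2},\qquad\gamma_2\ge c\eta^2.
\label{cost}
\end{equation}

It remains to put the facets on actual mirror planes and to obtain exactly $N$
particles. First multiply $\phi$ by the factor $\tau=1+O(s)$ for which
$\rho\int|\det d\phi|=N$. The image of a facet $F$ is parallel to a family of
equally spaced mirror planes of $\Lambda$. In its lens we add
$b\,\zeta(x)\,{\bf n}$ to $\phi$, where $\zeta(x)$ is the smaller of 1 and $s$
times the distance from $x$ to the boundary of the lens. The bounded number $b$
is chosen to bring the image onto the next mirror plane, on either side. The
additional strain is $O(s)$. The part of $F$ where $\zeta$ is not locally equal
to 1 lies within $C_\eta$ of $\partial F$. We add it to $Z$, which only changes
the constant in Eq.~(\ref{cost}).

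This shift changes $\int|\det d\phi|$ by $-2\tau^2b\int_F\zeta$, which is $O(R)$
because the facets have area $O(R)$. We treat the facets one after another,
each time choosing the sign of $b$ so as to oppose the accumulated change. In
the end $\rho\int|\det d\phi|=N+O(R)$.

Now place a particle at each point $x$ with $\phi(x)\in\Lambda$ and
${\rm dist}(x,Z)>1$. Near a point of a facet outside $Z$, we can unfold $\phi$
by composing one side with the mirror reflection, and this does not change
$\phi^{-1}(\Lambda)$. We obtain local $(1+Cs)$-bi-Lipschitz charts everywhere
outside $Z$, which differ by symmetries of $\Lambda$. A ball that avoids $Z$ is
simply connected, so on it these charts continue to a single map. Applying
(iii) on balls of radius 10, we see that every particle farther than 10 from
$Z$ is crystalline. Applying it on balls of radius 1, we see that the particles
are at least $1/2$ apart. The number of defects is therefore $\lesssim K$.

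To count the particles, pull back the Vorono\"\i\ cells of $\Lambda$ by the
charts. Each particle farther than 10 from $Z$ receives a cell on which
$\rho\int|\det d\phi|=1$. These cells do not overlap, and they cover all points
farther than 11 from $Z$. There are thus $N+O(K)$ particles. We add or remove
$O(K)$ of them to reach exactly $N$. Each such change creates a bounded number
of defects, so that $D\lesssim K$. Since $N$ is proportional to $R^3$, this
proves (c).\\

To conclude, the contrast between the two boundary conditions which was
observed in Ref.~\cite{jj} for 1000 particles has a geometric counterpart at
every large size. The largest possible crystalline fraction is exactly 1 in the
periodic cube. On the hypersphere it falls short of 1 by an amount between
$c_\eta N^{-1/3-C/\ln(1/\eta)}$ and $C_\eta N^{-1/3-c\eta^2}$. The lower bound
applies to every snapshot of every simulation at the given density, so no
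slower quench and no change of potential can overcome it. The upper bound shows
that the correction to the exponent $1/3$ is real.

These results have three limitations. They concern which configurations exist
and say nothing about nucleation rates; in particular we do not claim that the
wrinkled configurations have low energy, and we have not evaluated $N_0$. The
test refers to a single lattice, so the hcp shells on a stacking fault of an
fcc crystal count as defects. Finally, the correction to the exponent is
located only between orders $\eta^2$ and $1/\ln(1/\eta)$, and its exact order
remains open.

\begin{thebibliography}{99}
\bibitem{hyper} K. W. Kratky and W. Schreiner, J. Comput. Phys. {\bf 47}, 313
(1982); J. Tobochnik and P. M. Chapin, J. Chem. Phys. {\bf 88}, 5824 (1988).
\bibitem{jj} P. Jund and R. Jullien, {\em Crystallization in a model glass:
influence of the boundary conditions}, arXiv:cond-mat/9805292.
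\bibitem{ico} J. P. Straley, Phys. Rev. B {\bf 30}, 6592 (1984); F. Turci,
G. Tarjus and C. P. Royall, Phys. Rev. Lett. {\bf 118}, 215501 (2017).
\bibitem{scars} M. J. Bowick, D. R. Nelson and A. Travesset, Phys. Rev. B
{\bf 62}, 8738 (2000); M. J. Bowick and L. Giomi, arXiv:0812.3064.
\bibitem{poly} G. Lauteri and S. Luckhaus, arXiv:1608.06155; L. Kreutz and
T. Ziereis, arXiv:2604.19239.
\bibitem{ptm} P. M. Larsen, S. Schmidt and J. Schi{\o}tz, Modelling Simul.
Mater. Sci. Eng. {\bf 24}, 055007 (2016).
\bibitem{hecke} L. Clozel, H. Oh and E. Ullmo, Invent. Math. {\bf 144}, 327
(2001); D. Goldstein and A. Mayer, Forum Math. {\bf 15}, 165 (2003).
\bibitem{cg} S. Conti and A. Garroni, {\em Sharp rigidity estimates for
incompatible fields as consequence of the Bourgain Brezis div-curl result},
arXiv:2009.08384.
\bibitem{fjm} G. Friesecke, R. D. James and S. M\"uller, Comm. Pure Appl. Math.
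{\bf 55}, 1461 (2002); S. M\"uller, L. Scardia and C. I. Zeppieri, Indiana
Univ. Math. J. {\bf 63}, 1365 (2014); G. Lauteri and S. Luckhaus,
arXiv:1703.03288.
\bibitem{john} F. John, Comm. Pure Appl. Math. {\bf 14}, 391 (1961); {\bf 21},
77 (1968).
\bibitem{zal} V. A. Zalgaller, Dokl. Akad. Nauk SSSR {\bf 123}, 599 (1958); see
also A. Petrunin and A. Yashinski, {\em Piecewise distance preserving maps},
St. Petersburg Math. J. {\bf 27}, 155 (2016).
\bibitem{di} J. D\'avila and R. Ignat, C. R. Math. Acad. Sci. Paris {\bf 337},
159 (2003).
\bibitem{ahl} L. V. Ahlfors, Acta Math. {\bf 109}, 291 (1963).
\end{thebibliography}

\end{document}
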